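\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\ep}{\epsilon}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\GR}{\Gamma_{\mathbb R}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\hf}{\tfrac12}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dsp}{\,\mathrm d_{\mathrm{spec}}\bmu}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of simultaneous non-vanishing]{A short proof of simultaneous non-vanishing for $GL(2)\times GL(3)$ and $GL(3)$ $L$-functions}
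\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{First moment, Kuznetsov formula, Rankin--Selberg $L$-functions, non-vanishing}

\begin{abstract}
Maiti and Mallesham evaluated the first moment of $L(\frac12,g\otimes F)L(\frac12,F)$ over the Hecke--Maass cusp forms $F$ for $SL(3,\mathbb Z)$, with $g$ a fixed holomorphic cusp form. We give a simpler proof, based on the functional equation of the product. It also lowers the exponent in the error term from $17/6$ to $11/4$ and removes the condition on the weight of $g$.
\end{abstract}

\maketitle

\section{Introduction}

A standard way to show that two $L$-functions can be non-zero together at the central point is to evaluate the mean of their product over a family. In 2005, Ramakrishnan and Rogawski \cite{RR} did this for $GL(2)\times GL(1)$ and $GL(2)$ $L$-functions. In 2009, Li \cite{Li} treated $GL(3)\times GL(2)$ and $GL(2)$, and Khan \cite{Kh} later obtained an analogue in the level aspect. In these works the form that varies is on $GL(2)$. Using Buttcane's Kuznetsov formula \cite{Bt} to vary a $GL(3)$ form $F$, Huang, Liu and Xu \cite{HLX} studied $L(\hf,F)$, and Pi \cite{Pi} studied $L(\hf,g\otimes F)$. In 2021, Maiti and Mallesham \cite{MM} found the first moment of the product of these two values. For related results with varying level, see Michel, Ramakrishnan and Yang \cite{MRY} and Pan \cite{Pan}.

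The purpose of this paper is to give a simpler proof of the theorem of Maiti and Mallesham. We write Langlands parameters as $\bmu=(\mu_1,\mu_2,\mu_3)$, always with $\mu_1+\mu_2+\mu_3=0$, and put
\[
3\nu_1=\mu_1-\mu_2,\qquad 3\nu_2=\mu_2-\mu_3,\qquad 3\nu_3=\mu_3-\mu_1 .
\]
Let $T$ be large, and let $\bmu_0$ be a unitary parameter in generic position:
\[
|\mu_{0,j}|\asymp|\nu_{0,j}|\asymp T\qquad(1\le j\le3).
\]
Such a parameter is purely imaginary. Fix $0<\theta<1$ and put $R=T^\theta$. With $w$ running over the six permutations and $A_0$ fixed, the test function is\footnote{We take $\psi$ as in \cite{BB,HLX,Pi}. The minus sign printed in its exponent in the arXiv version of \cite{MM} would make $h$ grow on the spectrum. We shall not use the zeros of $P$.}
\begin{gather*}
h(\bmu)=P(\bmu)^2\Big(\sum_w\psi\Big(\frac{w(\bmu)-\bmu_0}{R}\Big)\Big)^2,\\
\psi(\bmu)=e^{\mu_1^2+\mu_2^2+\mu_3^2},\qquad
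P(\bmu)=\prod_{1\le n\le A_0}\prod_{j=1}^3\frac{\nu_j^2-\frac19(1+2n)^2}{|\nu_{0,j}|^2}.
\end{gather*}
The spectral measure is $\mathrm d_{\rm spec}\bmu=\spec(\bmu)\dd\bmu$, where $\mathrm d\bmu=\mathrm d\mu_1\dd\mu_2$. Its density, and the normalizing factor of an arithmetically normalized cusp form $F$, are
\[
\spec(\bmu)=\prod_{j=1}^3 3\nu_j\tan\big(\tfrac{3\pi}2\nu_j\big),\qquad
\cN_F=\|F\|^2\prod_{j=1}^3\cos\big(\tfrac{3\pi}2\nu_{F,j}\big).
\]

\begin{theorem}\label{thm}
Fix a holomorphic Hecke cusp form $g$ of even weight $k$ for $SL(2,\mathbb Z)$. As $F$ runs over the Hecke--Maass cusp forms for $SL(3,\mathbb Z)$,
\[
\sum_F\frac{h(\bmu_F)}{\cN_F}L(\hf,g\otimes F)L(\hf,F)
=\frac1{192\pi^5}\iint_{\Re\bmu=0}M(\bmu,k)h(\bmu)\dsp+O\big(T^{\frac{11}4+\ve}R^2\big),
\]
where
\begin{gather*}
M(\bmu,k)=\zeta(\tfrac32)+L(1,g)X_1(\bmu)+L(1,g)X_2(\bmu)+\zeta(\tfrac32)X_1(\bmu)X_2(\bmu),\\
X_1(\bmu)=\prod_{j=1}^3\frac{\Gamma(\frac14+\frac{\mu_j}2)}{\Gamma(\frac14-\frac{\mu_j}2)},\qquad
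X_2(\bmu)=\prod_{j=1}^3\frac{\Gamma(\frac k2+\mu_j)}{\Gamma(\frac k2-\mu_j)}.
\end{gather*}
The formula remains true with $\zeta(\frac32)$ in place of $M(\bmu,k)$.
\end{theorem}

For $4\mid k$, and with the error term $O(T^{17/6+\ve}R^2)$, the first assertion is \cite[Theorem~1]{MM}.

\begin{remark}
In \cite{MM} each $L$-function has its own approximate functional equation, which leads to four sums. In the sum treated there in detail, all three Kloosterman terms need a dyadic partition, Voronoi or Poisson summation, and bounds for derivatives of the integral transforms. The Eisenstein terms need three subconvex bounds of Weyl strength.

We use only the functional equation of the product, so that $F$ and its dual never occur in the same term. There is then a single sum, and two of its three Kloosterman terms are bounded by taking absolute values. In the third we move a contour and use the classical bounds for additively twisted Dirichlet series to the left of the critical strip. This is all that remains of Voronoi and Poisson summation. We use no cancellation in Kloosterman sums, and the $GL(2)$ large sieve replaces subconvexity.

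We also prove the bounds that we need for the integral transforms (Lemma~\ref{trans}), in place of Lemmas 8 and 9 of Blomer and Buttcane \cite{BB}, which are quoted in \cite{MM}. The proof rests on Lagrange interpolation. The resulting identities are variants, on the Mellin side, of the known difference equations for Whittaker functions in the spectral parameter \cite{Ba,vDE}. Lemma~\ref{osc} extends an observation of Huang, Liu and Xu \cite[\S3.2]{HLX}, who also point out that mean values can be used for the Eisenstein terms. Treating a product as one $L$-function, and cancelling unwanted poles by zeros of the weight, are standard devices.
\end{remark}

Since $\iint_{\Re\bmu=0}h(\bmu)\dsp\asymp T^3R^2$, the moment tends to infinity with $T$, while each of its terms tends to zero. This gives the following corollary.

\begin{corollary}
For each $g$ as in Theorem~\ref{thm}, both $L(\hf,F)$ and $L(\hf,g\otimes F)$ are non-zero for infinitely many Hecke--Maass cusp forms $F$ for $SL(3,\mathbb Z)$.
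\end{corollary}

\begin{remark}
For $k\equiv2\pmod4$ the root number of $g\otimes F$ is $-1$. This forces a central zero only when $F$ is self-dual, and \cite[Remark~2]{MM} should be read with that restriction.
\end{remark}

\section{Preliminaries}

We collect the standard facts that we use, and then prove two lemmas. Integrals in $\bmu$ are over $\Re\bmu=0$ unless we say otherwise, and $e(x)=e^{2\pi ix}$. A quantity is \emph{negligible} if it is $O_B(T^{-B})$ for every $B$. Implied constants may depend on $g$, $\theta$, $A_0$, the small number $\ve>0$, and the constants in the genericity condition.

\subsection{Cusp forms for $SL(3,\mathbb Z)$ and the product $L$-function}
The Hecke eigenvalues of $F$ satisfy $A_F(m,n)=\overline{A_F(n,m)}\ll mn$. The dual form $\tilde F$ has the conjugate eigenvalues, the parameter $-\bmu_F$, and $\cN_{\tilde F}=\cN_F$. For large $\Re s$ we have\footnote{This is the series for $L(s,g\otimes F)$ used in \cite[Lemma~2.2 and \S3]{MM}. The definition displayed in \cite[\S2.4]{MM} has an extra complex conjugation.}
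\[
L(s,F)=\sum_{l\ge1}\frac{A_F(1,l)}{l^s},\qquad
L(s,g\otimes F)=\sum_{m,n\ge1}\frac{\lambda_g(n)A_F(m,n)}{(m^2n)^s},
\]
where $\lambda_g(n)\ll n^\ve$ are the Hecke eigenvalues of $g$. Thus
\begin{equation}\label{series}
\cL(s,F):=L(s,F)L(s,g\otimes F)=\sum_{l,m,n\ge1}\frac{\lambda_g(n)\overline{A_F(l,1)}A_F(m,n)}{(lm^2n)^s}.
\end{equation}
Put $\GR(s)=\pi^{-s/2}\Gamma(s/2)$ and
\[
\gamma(s,\bmu)=\prod_{j=1}^3\GR(s-\mu_j)\GR(s+\tfrac{k-1}2-\mu_j)\GR(s+\tfrac{k+1}2-\mu_j).
\]
Then (see \cite[Chapters 6 and 12]{Go})
\begin{equation}\label{FE}
\gamma(s,\bmu_F)\cL(s,F)=i^k\gamma(1-s,-\bmu_F)\cL(1-s,\tilde F),
\end{equation}
and both sides are entire and bounded in vertical strips.\footnote{We follow the sign convention of \cite{MM}. With the opposite convention, in which $\gamma$ contains $+\mu_j$, the proof is the same: the indices $-6$ and $-8$ in \S\ref{proof} become $6$ and $4$, which are still non-zero.} We shall discard tails using the convexity bound and the crude estimate $\sum_{\|\bmu_F\|\le X}\cN_F^{-1}\ll X^{O(1)}$ (see \cite{Bl}).

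\subsection{The Eisenstein series}
We define $\cL(s,E)$ for an Eisenstein series $E$ by \eqref{series}. For the minimal series $E_{\bmu}$,
\[
\cL(s,E_{\bmu})=\prod_{j=1}^3\zeta(s+\mu_j)L(s+\mu_j,g),\qquad
\cN_{E_{\bmu}}=\frac1{16}\prod_{j=1}^3|\zeta(1+3\nu_j)|^2 .
\]
Let $f$ be a Hecke--Maass cusp form for $SL(2,\mathbb Z)$ with spectral parameter $t_f>0$. The maximal series $E_{v,f}$ has parameter $(v+it_f,v-it_f,-2v)$, and
\begin{gather*}
\cL(s,E_{v,f})=\zeta(s-2v)L(s-2v,g)L(s+v,f)L(s+v,g\otimes f),\\
\cN_{E_{v,f}}=8L(1,\mathrm{Ad}^2f)|L(1+3v,f)|^2 .
\end{gather*}
We need the bounds (see \cite[\S\S2.2--2.3]{HLX} and the references there)
\begin{equation}\label{edge}
\zeta(1+it)^{-1}\ll(1+|t|)^\ve,\qquad L(1+it,f)^{-1}\ll(t_f+|t|)^\ve,
\end{equation}
and the spectral large sieve \cite[Theorem~2]{DI}: for $X,N\ge1$ and any $a_n\in\mathbb C$,
\begin{equation}\label{sieve}
\sum_{t_f\le X}\frac1{L(1,\mathrm{Ad}^2f)}\Big|\sum_{n\le N}a_n\lambda_f(n)\Big|^2\ll(X^2+N^{1+\ve})\sum_{n\le N}|a_n|^2 .
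\end{equation}

\subsection{Kloosterman sums and additive twists}
For $D_1\mid D_2$ let
\[
\tilde S(n_1,n_2,m_1;D_1,D_2)=\sum_{\substack{C_1\bmod D_1,\ C_2\bmod D_2\\(C_1,D_1)=(C_2,D_2/D_1)=1}}
e\Big(n_2\frac{\overline{C_1}C_2}{D_1}+m_1\frac{\overline{C_2}}{D_2/D_1}+n_1\frac{C_1}{D_1}\Big).
\]
The Kloosterman sum $S(n_1,m_2,m_1,n_2;D_1,D_2)$ of the long Weyl element is defined in \cite[\S3.2]{BB}. We use only that it is a sum of at most $(D_1D_2)^2$ roots of unity.

For $(a,D)=1$ put
\[
L_1(z,\tfrac aD)=\sum_{l\ge1}\frac{e(al/D)}{l^z},\qquad
L_g(z,\tfrac aD)=\sum_{n\ge1}\frac{\lambda_g(n)e(an/D)}{n^z}.
\]
These functions are entire, apart from the pole of $L_1=\zeta$ when $D=1$, and they grow polynomially in vertical strips. The functional equations of Hurwitz and Hecke (see \cite[Chapter~12]{Ap} and \cite[Chapter~1]{Ju}) are
\begin{align*}
L_1(z,\tfrac aD)&=\frac{\Gamma(1-z)}{(2\pi)^{1-z}}\sum_\pm e^{\pm\pi i(1-z)/2}\sum_{\substack{l\ge1\\ l\equiv\pm a\bmod D}}\Big(\frac lD\Big)^{z-1}\qquad(\Re z<0),\\
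L_g(z,\tfrac aD)&=i^k\Big(\frac D{2\pi}\Big)^{1-2z}\frac{\Gamma(\frac{k+1}2-z)}{\Gamma(\frac{k-1}2+z)}L_g(1-z,-\tfrac{\bar a}D).
\end{align*}
On a fixed line $\Re z=x<0$, Stirling's formula therefore gives
\begin{equation}\label{twist}
\sideset{}{^*}\sum_{a\bmod D}|L_1(z,\tfrac aD)|\ll D^{1-x}|z|^{\frac12-x},\qquad
L_g(z,\tfrac aD)\ll(D|z|)^{1-2x}.
\end{equation}

\subsection{Integral kernels}\label{kernels}
We take the kernels from \cite[\S3.3]{BB}. The values of the absolute constants $c_0,\dots,c_4$ will not matter. Let
\begin{gather*}
\tilde G^\pm(s,\bmu)=c_0\Big(\prod_{j=1}^3\frac{\GR(s-\mu_j)}{\GR(1-s+\mu_j)}\pm i\prod_{j=1}^3\frac{\GR(1+s-\mu_j)}{\GR(2-s+\mu_j)}\Big),\\
G(\bs,\bmu)=\frac1{\Gamma(s_1+s_2)}\prod_{j=1}^3\Gamma(s_1-\mu_j)\Gamma(s_2+\mu_j),\qquad \bs=(s_1,s_2).
\end{gather*}
With $\alpha_j=\sin\pi(s_1-\mu_j)$, $\beta_j=\sin\pi(s_2+\mu_j)$ and $\vartheta_j=\frac{3\pi}2\nu_j$, let
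\begin{align*}
S^{++}&=c_1\cos\vartheta_1\cos\vartheta_2\cos\vartheta_3,&
S^{+-}&=\frac{c_2\,\alpha_1\beta_2\beta_3\cos\vartheta_2}{\sin\vartheta_1\sin\vartheta_3\sin\pi(s_1+s_2)},\\
S^{--}&=\frac{c_3\,\alpha_2\beta_2\cos\vartheta_3}{\sin\vartheta_1\sin\vartheta_2},&
S^{-+}&=\frac{c_4\,\alpha_1\alpha_2\beta_3\cos\vartheta_1}{\sin\vartheta_2\sin\vartheta_3\sin\pi(s_1+s_2)}.
\end{align*}
When Stirling's formula is applied to $GS^{\pm\pm}$, the total exponential factor is at most $1$ \cite[\S3.3]{BB}. For $\Re\bmu=0$ the kernels are
\begin{align*}
K_{w_4}(y;\bmu)&=\int_{(1/12)}|y|^{-s}\tilde G^{\sgn y}(s,\bmu)\frac{\mathrm ds}{2\pi i},\\
K_{w_6}(y_1,y_2;\bmu)&=\iint|4\pi^2y_1|^{-s_1}|4\pi^2y_2|^{-s_2}(GS^{\sgn y_1,\sgn y_2})(\bs,\bmu)\frac{\mathrm ds_1\dd s_2}{(2\pi i)^2}.
\end{align*}
In the second integral each path has real part $\frac13$ up to height $\pm(\|\bmu\|+1)$, where it moves horizontally to real part $-1$. Both integrals converge absolutely.

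\subsection{The Kuznetsov formula}
The following is due to Buttcane \cite[Theorems 2--4]{Bt}; see also \cite[\S3.4]{BB} and \cite[\S2.5]{HLX}.

\begin{lemma}\label{kuz}
Let $H$ be symmetric, holomorphic and rapidly decaying in a tube $|\Re\mu_j|\le\frac12+\delta$ with $\delta>0$, and let it vanish whenever some $3\nu_j=\pm1$. For positive integers $m_1,m_2,n_1,n_2$ and a cusp form or Eisenstein series $F$, put
\[
W(F)=H(\bmu_F)\cN_F^{-1}\overline{A_F(m_1,m_2)}A_F(n_1,n_2).
\]
Then $\sum_{F\text{ cuspidal}}W(F)=\Delta+\Sigma_4+\Sigma_5+\Sigma_6-\mathcal E_{\min}-\mathcal E_{\max}$, where
\begin{align*}
\mathcal E_{\min}&=\frac1{24(2\pi i)^2}\iint W(E_{\bmu})\dd\bmu,\qquad
\mathcal E_{\max}=\sum_f\frac1{2\pi i}\int_{(0)}W(E_{v,f})\dd v,\\
\Delta&=\frac{\delta_{m_1,n_1}\delta_{m_2,n_2}}{192\pi^5}\iint H(\bmu)\dsp,\\
\Sigma_4&=\sum_{\ep=\pm1}\sum_{\substack{D_2\mid D_1\\ m_2D_1=n_1D_2^2}}\frac{\tilde S(-\ep n_2,m_2,m_1;D_2,D_1)}{D_1D_2}\Phi_{w_4}\Big(\frac{\ep m_1m_2n_2}{D_1D_2}\Big),\\
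\Sigma_5&=\sum_{\ep=\pm1}\sum_{\substack{D_1\mid D_2\\ m_1D_2=n_2D_1^2}}\frac{\tilde S(\ep n_1,m_1,m_2;D_1,D_2)}{D_1D_2}\Phi_{w_5}\Big(\frac{\ep m_1m_2n_1}{D_1D_2}\Big),\\
\Sigma_6&=\sum_{\ep_1,\ep_2=\pm1}\sum_{D_1,D_2}\frac{S(\ep_2n_2,\ep_1n_1,m_1,m_2;D_1,D_2)}{D_1D_2}\Phi_{w_6}\Big(\frac{-\ep_2m_1n_2D_2}{D_1^2},\frac{-\ep_1m_2n_1D_1}{D_2^2}\Big).
\end{align*}
Here $\Phi_{w_4}$, $\Phi_{w_5}$ and $\Phi_{w_6}$ are the integrals of $K_{w_4}(y;\bmu)$, $K_{w_4}(-y;-\bmu)$ and $K_{w_6}(y_1,y_2;\bmu)$ against $H(\bmu)\dsp$.
\end{lemma}

\subsection{The integral transforms}
Let $\rho(\bmu)$ be the distance from $\bmu$ to the set of points $\pm w(\bmu_0)$. Fix $c>0$ so small that $|\Im\mu_j|\asymp|\Im\nu_j|\asymp T$ whenever $\rho(\bmu)\le cT$. Outside this region,
\begin{equation}\label{far}
T+\|\bmu\|\ll(\rho(\bmu)/R)^{1/(1-\theta)}.
\end{equation}
Call the hyperplanes $3\nu_j=n$, with $n\in\mathbb Z$, \emph{walls}. We write $H\in\cA_N$ if $H$ is holomorphic in the tube $|\Re\mu_j|<N$, vanishes there to order at least $N$ along every wall, and satisfies
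\[
H(\bmu)\ll_B(1+\rho(\bmu)/R)^{-B}
\]
there for every $B$, uniformly in $T$. No symmetry is required.

Suppose that $\phi$ is holomorphic apart from poles of order at most two along walls. Suppose also that, in the tube, $\phi\ll1$ for $\rho(\bmu)\le cT$, and $\phi\ll(T+\|\bmu\|)^{O(1)}$ outside any fixed neighbourhood of the walls. Then, for real $\bom$ with coordinates in $[-1,1]$ of sum zero,
\begin{equation}\label{absorb}
H\in\cA_N\quad\Longrightarrow\quad(H\phi)(\bmu-\bom)\in\cA_{N-2}.
\end{equation}
Indeed, the required bound follows from \eqref{far} away from the walls, and then from the maximum principle near them.

\begin{lemma}\label{trans}
Let $H\in\cA_{100}$.

\textup{(i)} The functions $\widehat\Phi^\pm(s)=\iint H(\bmu)\tilde G^\pm(s,\bmu)\dsp$, defined for $\Re s>0$, continue holomorphically to $\Re s\ge-18$, and
\begin{align*}
\widehat\Phi^\pm(s)&\ll T^3R^2(T+|s|)^{3\Re s-\frac32}&&(-18\le\Re s\le1),\\
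\Phi_{w_4}(y)&=\int_{(\sigma)}\widehat\Phi^{\sgn y}(s)|y|^{-s}\frac{\mathrm ds}{2\pi i}&&(-18\le\sigma\le0).
\end{align*}
Moreover $\Phi_{w_5}(y)\ll T^{-51}R^2|y|^{18}$.

\textup{(ii)} We have $\Phi_{w_6}(y_1,y_2)\ll T^{-45}R^2|y_1|^9|y_2|^{46/3}$.
\end{lemma}

\begin{proof}
By \eqref{absorb}, $J=T^{-3}H\cdot\spec$ lies in $\cA_{98}$. Given a kernel $\cG$, write $\widehat J(s)=\iint J(\bmu)\cG(s,\bmu)\dd\bmu$. Let $\bom_j$ have $j$-th coordinate $\frac23$ and other coordinates $-\frac13$. We use Lagrange's formula for a quadratic polynomial $p$:
\begin{equation}\label{lag}
p(x)=\sum_{j=1}^3p(\mu_j)\prod_{r\ne j}\frac{x-\mu_r}{\mu_j-\mu_r}.
\end{equation}

(i) By the duplication and reflection formulas, $(2\pi)^{3s}\tilde G^\pm$ is a constant linear combination of the eight kernels
\[
\cG(s,\bmu)=\prod_{r=1}^3\Gamma(s-\mu_r)e^{\pm\pi i(s-\mu_r)/2}
\]
with independent signs. Passing from $(s,\bmu)$ to $(s+\frac23,\bmu+\bom_j)$ fixes $s-\mu_j$ and adds $1$ to the other two differences $s-\mu_r$. It therefore multiplies $\cG$ by $\pm\prod_{r\ne j}(s-\mu_r)$. So \eqref{lag} with $p(x)=(T-x)^2$ gives
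\[
(T-s)^2\cG(s,\bmu)=\sum_j\phi_j(\bmu)\,\cG(s+\tfrac23,\bmu+\bom_j),\qquad
\phi_j=\pm\frac{(T-\mu_j)^2}{\prod_{r\ne j}(\mu_j-\mu_r)}.
\]
Let $\Re s>0$. Integrate against $J$, and move the $j$-th integral to $\Re\bmu=-\bom_j$. No pole is crossed, because the arguments of the gamma functions keep real part at least $\Re s$. We obtain
\[
(T-s)^2\widehat J(s)=\widehat{J_1}(s+\tfrac23),\qquad J_1(\bmu)=\sum_j(J\phi_j)(\bmu-\bom_j),
\]
and $J_1\in\cA_{96}$ by \eqref{absorb}. After $28$ steps,
\[
\widehat J(s)\prod_{n=0}^{27}(T-s-\tfrac{2n}3)^2=\widehat{J_{28}}(s+\tfrac{56}3),\qquad J_{28}\in\cA_{42}.
\]
This continues $\widehat J$ to $\Re s\ge-18$. For $-18\le\Re s\le1$ we have $\Re s+\frac{56}3>\frac12$, so the right side is $O(R^2(T+|s|)^{3\Re s+56-3/2})$ by Stirling's formula. The bound for $\widehat\Phi^\pm$ follows.

The formula for $\Phi_{w_4}$ holds with $\sigma=\frac1{12}$ by Fubini's theorem, and the line may now be moved. Taking $\sigma=-18$, with $H(-\bmu)$ in place of $H(\bmu)$, gives the bound for $\Phi_{w_5}$.

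(ii) Take $\cG=GS^{\pm\pm}$ with any two signs, and put $\bs'=\bs+(\frac23,\frac13)$. Passing from $(\bs,\bmu)$ to $(\bs',\bmu+\bom_j)$ multiplies $G$ and $S^{\pm\pm}$ respectively by
\[
\frac{s_2+\mu_j}{s_1+s_2}\prod_{r\ne j}(s_1-\mu_r)\qquad\text{and}\qquad\pm\prod_{r\ne j}\tan\tfrac\pi2(\mu_j-\mu_r).
\]
So \eqref{lag} with $p(x)=T(T-x)(x+s_2)$, at $x=s_1$, gives
\[
T(T-s_1)\cG(\bs,\bmu)=\sum_j\phi_j(\bmu)\,\cG(\bs',\bmu+\bom_j),\qquad
\phi_j=\pm T(T-\mu_j)\prod_{r\ne j}\frac{\cot\frac\pi2(\mu_j-\mu_r)}{\mu_j-\mu_r}.
\]
Let $\Re s_1,\Re s_2>0$ and $s_1+s_2\notin\mathbb Z$. We move the contours as in (i); the poles of $S^{\pm\pm}$ on walls are cancelled by zeros of $J\phi_j$. We may also exchange the roles of $(s_1,\bmu)$ and $(s_2,-\bmu)$. This gives
\[
T(T-s_1)\widehat J(\bs)=\widehat{J'}\big(\bs+(\tfrac23,\tfrac13)\big),\qquad
T(T-s_2)\widehat J(\bs)=\widehat{J''}\big(\bs+(\tfrac13,\tfrac23)\big),
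\]
with $J',J''\in\cA_{96}$. Apply the first step $3$ times and the second $22$ times. This continues $\widehat J$ meromorphically to $\Re s_1\ge-9$, $\Re s_2\ge-\frac{46}3$, and the total shift carries $(-9,-\frac{46}3)$ to $(\frac13,\frac13)$. On $\Re\bs=(\frac13,\frac13)$, Stirling's formula gives $\cG\ll\prod_j(1+|\nu_j|^{-1})$, so the transform of a function in $\cA_{48}$ is $O(R^2)$ there. Hence
\begin{equation}\label{long}
\widehat J(\bs)\ll R^2T^{-25}(T+|s_1|)^{-3}(T+|s_2|)^{-22}\qquad\text{on }\Re\bs=(-9,-\tfrac{46}3).
\end{equation}

The continuation has no pole with $\Re(s_1+s_2)<1$. For equal signs this is clear, since only the factor $1/\sin\pi(s_1+s_2)$ can produce poles. For the signs $+-$, the poles of $\cG$ off the walls are among those of
\[
\Gamma(1-s_1-s_2)\Gamma(s_1-\mu_2)\Gamma(s_1-\mu_3)\Gamma(s_2+\mu_1),
\]
and the claim follows on moving the integral that defines $\widehat J$ to $\Re\bmu=(40,-20,-20)$. For $-+$ we use $(20,20,-40)$.

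Finally, insert $e^{\eta(s_1^2+s_2^2)}$, with $\eta>0$, in the integral for $K_{w_6}$. We may then straighten the paths to $\Re\bs=(\frac13,\frac13)$, integrate over $\bmu$ first, and move to $\Re\bs=(-9,-\frac{46}3)$. By \eqref{long} the result is $O(T^3R^2T^{-48}|y_1|^9|y_2|^{46/3})$, uniformly for $\eta\le1$. It tends to $\Phi_{w_6}(y_1,y_2)$ as $\eta\to0$, by dominated convergence on the original paths.
\end{proof}

\subsection{Quotients of gamma functions}
Consider a quotient with a fixed number of factors,
\[
X(\bmu)=\prod_{j=1}^3\prod_r\frac{\GR(a_r+\kappa_r\mu_j)}{\GR(b_r+\kappa_r'\mu_j)},\qquad\kappa_r,\kappa_r'\in\{\pm1\},
\]
where $a_r,b_r\ll\log T$ have fixed positive real parts. We call the even integer $\kappa=\sum_r(\kappa_r-\kappa_r')$ its \emph{index}.

\begin{lemma}\label{osc}
If $\kappa\ne0$, then $\iint h(\pm\bmu)X(\bmu)\dsp$ is negligible.
\end{lemma}

\begin{proof}
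We may take the plus sign. The $\mu_{0,j}$ are imaginary with sum zero, so we may number them so that $|\mu_{0,2}|\ge2|\mu_{0,1}|$. On $\Re\bmu=0$ we have $X\ll(T+\|\bmu\|)^{O(1)}$. By symmetry and the Gaussian decay of $h$, it suffices to integrate over the box $|\mu_j-\mu_{0,j}|\le R\log T$, $j=1,3$. For $\bmu$ in this box and real $|x|\le\log^2T$, Stirling's formula gives
\[
\frac{\partial}{\partial x}\log|X(\mu_1+x,\mu_2-x,\mu_3)|=\frac\kappa2\log\Big|\frac{\mu_{0,1}}{\mu_{0,2}}\Big|+o(1).
\]
This has constant sign and absolute value at least $\frac12$. Fix $\mu_3$, and move the $\mu_1$-segment horizontally by $\log^2T$ in the direction in which $|X|$ decreases. On the new segment, $h\ll1$ and $X\ll T^{O(1)}e^{-\frac12\log^2T}$. On the two horizontal sides, $h\ll e^{-\log^2T}$ and $X\ll T^{O(1)}$. Throughout, the integrand is holomorphic and $\spec(\bmu)\ll T^3$. The lemma follows.
\end{proof}

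\section{Proof of Theorem \ref{thm}}\label{proof}

Write $\mathcal S(T)=\sum_Fh(\bmu_F)\cN_F^{-1}\cL(\hf,F)$. We first build a factor that is very close to $1$ where it matters and has all the zeros that we need. Put
\[
q(z)=\prod_{|n|\le300}\big(1-e^{(z-n)^2}\big)^{100},\qquad
Q(u,\bmu)=\prod_{j=1}^3q(3\nu_j)\,q(2u+2\mu_j)\,q(2u-2\mu_j).
\]
The function $q$ is entire and even, and equals $1+O(e^{-(\Im z)^2})$ in vertical strips. So $Q$ is even in $u$, and even and symmetric in $\bmu$. When $\Re u$ and $\Re\bmu$ are bounded, $Q$ is bounded, and
\begin{equation}\label{Qone}
Q(u,\bmu)-1\ \text{ is negligible for }\ u\ll\log T,\quad\rho(\bmu)\le cT .
\end{equation}
Our test function is the symmetric function
\[
H_u(\bmu)=e^{u^2}Q(u,\bmu)\,\gamma(\hf+u,\bmu)\Big(\frac{h(\bmu)}{\gamma(\frac12,\bmu)}+i^k\frac{h(-\bmu)}{\gamma(\frac12,-\bmu)}\Big).
\]
We claim that
\begin{equation}\label{Hu}
T^{-\frac92\Re u}e^{|u|^2/2}H_u\in\cA_{100}\qquad\text{uniformly for }|\Re u|\le10 .
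\end{equation}
In this range the factors $q(2u\pm2\mu_j)$ cancel the poles of $\gamma(\frac12+u,\bmu)$, so $H_u$ is holomorphic in $u$ and $\bmu$. The factors $q(3\nu_j)$ supply the zeros on the walls. By Stirling's formula,
\[
Q(u,\bmu)\frac{\gamma(\frac12+u,\bmu)}{\gamma(\frac12,\pm\bmu)}\ll e^{O(|u|)}\times
\begin{cases}T^{\frac92\Re u}&\text{if }|u|\le\log T\text{ and }\rho(\bmu)\le cT,\\(1+\|\bmu\|)^{O(1)}&\text{always.}\end{cases}
\]
In the first case we used $\sum_j\Re\mu_j=0$. Now \eqref{Hu} follows from $e^{u^2}\ll e^{-|u|^2}$, from $h(\pm\bmu)\ll_B(1+\rho(\bmu)/R)^{-B}$, and from \eqref{far}.

By Cauchy's theorem and \eqref{FE}, with $\bmu=\bmu_F$, the number $Q(0,\bmu)\cL(\hf,F)$ equals
\[
\frac1{2\pi i}\int_{(10)}\frac{\gamma(\frac12+u,\bmu)\cL(\frac12+u,F)+i^k\gamma(\frac12+u,-\bmu)\cL(\frac12+u,\tilde F)}{\gamma(\frac12,\bmu)}\,e^{u^2}Q(u,\bmu)\frac{\mathrm du}u .
\]
Multiply by $h(\bmu_F)/\cN_F$, sum over $F$, and exchange $F$ and $\tilde F$ in the second term. By \eqref{Qone} and the decay of $h$, we obtain
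\[
\mathcal S(T)=\frac1{2\pi i}\int_{(10)}\sum_F\frac{H_u(\bmu_F)}{\cN_F}\cL(\hf+u,F)\frac{\mathrm du}u+O(1).
\]
Now insert \eqref{series}, which converges absolutely, and apply Lemma~\ref{kuz} with $H=H_u$ and $(m_1,m_2,n_1,n_2)=(l,1,m,n)$. This gives
\begin{equation}\label{split}
\mathcal S(T)=\mathcal D+E_4+E_5+E_6-E_{\min}-E_{\max}+O(1).
\end{equation}
The six terms arise from $\Delta,\Sigma_4,\Sigma_5,\Sigma_6,\mathcal E_{\min},\mathcal E_{\max}$ by the operation
\[
\frac1{2\pi i}\int_{(10)}\sum_{l,m,n\ge1}\frac{\lambda_g(n)}{(lm^2n)^{\frac12+u}}\,(\,\cdot\,)\,\frac{\mathrm du}u .
\]

\begin{proposition}\label{prop}
The terms of \eqref{split} satisfy
\begin{gather*}
\mathcal D=\frac{\zeta(\frac32)}{192\pi^5}\iint h(\bmu)\dsp+O(T^{\frac52}R^2),\\
E_4\ll T^{\frac{11}4+\ve}R^2,\qquad E_5,E_6\ll R^2,\qquad
E_{\min}\ll T^{\frac94+\ve}R^2,\qquad E_{\max}\ll T^{\frac{11}4+\ve}R .
\end{gather*}
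\end{proposition}

This gives Theorem~\ref{thm} with $\zeta(\frac32)$ in place of $M(\bmu,k)$. By the duplication formula and $\sum_j\mu_j=0$, the functions $X_1$, $X_2$ and $X_1X_2$ are quotients of indices $2$, $4$ and $6$. Lemma~\ref{osc} shows that the other three terms of $M(\bmu,k)$ contribute negligibly, so both forms of the theorem follow.

\subsection{Proof of Proposition \ref{prop}}
We take the terms in order.

\subsubsection{\bf The diagonal term}
Here $l=m$ and $n=1$, so
\[
\mathcal D=\frac1{192\pi^5}\cdot\frac1{2\pi i}\int_{(10)}\zeta(\tfrac32+3u)\iint H_u(\bmu)\dsp\,\frac{\mathrm du}u .
\]
Move to $\Re u=-\frac19$, where the integral is $O(T^{5/2}R^2)$ by \eqref{Hu}. The only pole crossed is $u=0$, and
\[
H_0(\bmu)=Q(0,\bmu)\Big(h(\bmu)+i^kh(-\bmu)\frac{\gamma(\frac12,\bmu)}{\gamma(\frac12,-\bmu)}\Big).
\]
By \eqref{Qone} we may replace $Q$ by $1$ in the residue. The first summand gives the main term. The quotient in the second has index $-6$, so its contribution is negligible by Lemma~\ref{osc}.

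\subsubsection{\bf Contribution of $\Sigma_4$}
The moduli are $D_2=D$ and $D_1=mD^2$, with $D\ge1$ arbitrary, and the argument of $\Phi_{w_4}$ is $\ep ln/(mD^3)$. Let $\widehat\Phi_u^\pm$ be the transforms of $H_u$ from Lemma~\ref{trans}(i). Their construction shows that they are holomorphic in $u$ as well as in $s$. Taking $\sigma=-1$, we have the absolutely convergent expression
\begin{equation}\label{E4}
E_4=\sum_{\ep=\pm1}\sum_{m,D\ge1}\frac1{(2\pi i)^2}\int_{(-1)}\int_{(10)}\widehat\Phi_u^\ep(s)\,\frac{(mD^3)^{s-1}}{m^{1+2u}}\,Z^\ep_{m,D}(\hf+u+s)\frac{\mathrm du}u\dd s,
\end{equation}
where, on opening the Kloosterman sum,
\begin{align*}
Z^\ep_{m,D}(z)&=\sum_{l,n\ge1}\frac{\lambda_g(n)\tilde S(-\ep n,1,l;D,mD^2)}{(ln)^z}\\
&=D\sideset{}{^*}\sum_{a\bmod D}\ \ \sideset{}{^*}\sum_{b\bmod mD}e\Big(\frac{\bar ab}D\Big)L_1\Big(z,\frac{\bar b}{mD}\Big)L_g\Big(z,\frac{-\ep a}D\Big).
\end{align*}
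In each term of \eqref{E4}, move $u$ to $\Re u=\frac16+\ve$. Then $z=\frac12+u+s$ has real part $-\frac13+\ve$. By \eqref{twist}, \eqref{Hu} and Lemma~\ref{trans}(i),
\[
Z^\ep_{m,D}(z)\ll m^{\frac43}D^{5-3\ve}|z|^{\frac52},\qquad
\widehat\Phi^\ep_u(s)\ll T^{\frac{15}4+5\ve}R^2e^{-|u|^2/2}(T+|s|)^{-\frac92}.
\]
The shifted integrals therefore contribute
\[
\ll T^{\frac{15}4+5\ve}R^2\sum_{m,D\ge1}\frac1{m^2D^{1+3\ve}}\int_{\mathbb R}\frac{\mathrm dt}{(T+|t|)^2}\ll T^{\frac{11}4+5\ve}R^2 .
\]

A pole is crossed only when $m=D=1$, in which case $Z^\ep_{1,1}(z)=\zeta(z)L(z,g)$. The residue at $u=\frac12-s$ contributes
\[
\frac{L(1,g)}{2\pi i}\int_{(-1)}\big(\widehat\Phi^+_{1/2-s}(s)+\widehat\Phi^-_{1/2-s}(s)\big)\frac{\mathrm ds}{\frac12-s}.
\]
Move this line to $\Re s=\frac14$, crossing no pole. There the sum in parentheses is
\[
2c_0\iint H_{1/2-s}(\bmu)\prod_{j=1}^3\frac{\GR(s-\mu_j)}{\GR(1-s+\mu_j)}\dsp .
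\]
The range $|s|>\log T$ is negligible by \eqref{Hu}, and in the remaining range we may replace $Q$ by $1$. The two summands of $H_{1/2-s}$ then give quotients of indices $-2$ and $-8$. So the residue is negligible by Lemma~\ref{osc}, and the bound for $E_4$ is proved.

\subsubsection{\bf Contribution of $\Sigma_5$}
By \eqref{Hu}, on $\Re u=10$ the bounds of Lemma~\ref{trans} hold for $H_u$ with an extra factor $T^{45}e^{-|u|^2/2}$. In $\Sigma_5$ we have $lD_2=nD_1^2$, so the argument $y=\pm lm/(D_1D_2)$ satisfies $y^2=lm^2n/D_2^3$. Since $|\tilde S|\le D_1D_2$, Lemma~\ref{trans}(i) gives
\[
E_5\ll T^{45-51}R^2\sum_{l,m,n}\frac{|\lambda_g(n)|}{(lm^2n)^{3/2}}\sum_{D_2}\sum_{D_1\mid D_2}\frac1{D_2^{27}}\ll R^2 .
\]

\subsubsection{\bf Contribution of $\Sigma_6$}
In the same way, the bound $|S|\le(D_1D_2)^2$ and Lemma~\ref{trans}(ii) give
\begin{align*}
E_6&\ll R^2\sum_{l,m,n}\frac{|\lambda_g(n)|}{(lm^2n)^{21/2}}\sum_{D_1,D_2}D_1D_2\Big(\frac{lnD_2}{D_1^2}\Big)^9\Big(\frac{mD_1}{D_2^2}\Big)^{46/3}\\
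&=R^2\sum_{l,m,n}\frac{|\lambda_g(n)|}{(ln)^{3/2}m^{17/3}}\sum_{D_1,D_2}\frac1{D_1^{5/3}D_2^{62/3}}\ll R^2 .
\end{align*}

\subsubsection{\bf Contribution of $\mathcal E_{\min}$}
Summing over $l,m,n$ gives
\[
E_{\min}=\frac1{24(2\pi i)^3}\iint\int_{(10)}\frac{H_u(\bmu)}{\cN_{E_{\bmu}}}\cL(\hf+u,E_{\bmu})\frac{\mathrm du}u\dd\bmu .
\]
The poles of the zeta functions are cancelled by zeros of $Q$, so we may move to $\Re u=\ve$. By \eqref{Hu} we may restrict to $|u|\le\log T$ and $\rho(\bmu)\le RT^\ve$, with negligible error. There the convexity bound is $\cL(\frac12+u,E_{\bmu})\ll T^{9/4+\ve}$. With \eqref{edge}, this gives $E_{\min}\ll T^{9/4+O(\ve)}R^2$.

\subsubsection{\bf Contribution of $\mathcal E_{\max}$}
We make the same shift and the same restrictions. Then $t_f\ll T$, and $v\ll T$ lies in a set of measure $O(RT^\ve)$ that does not depend on $f$. By convexity,
\[
\zeta(\hf+u-2v)L(\hf+u-2v,g)\ll T^{\frac34+\ve}.
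\]
In view of \eqref{edge}, \eqref{Hu} and the Cauchy--Schwarz inequality, it is enough to have the standard mean value bound
\begin{equation}\label{mean}
\sum_{t_f\ll T}\frac{|L(s,f)|^2+|L(s,g\otimes f)|^2}{L(1,\mathrm{Ad}^2f)}\ll T^{2+O(\ve)}\qquad(\Re s=\hf+\ve,\ s\ll T).
\end{equation}
We recall its proof. Both $L$-functions have real coefficients and analytic conductor $O(T^4)$. Truncate the approximate functional equation \cite[Theorem~5.3]{IK} at $T^{2+\ve}$, write its weights as Mellin integrals, and bound the gamma factors by Stirling's formula. This gives
\[
L(s,g\otimes f)\ll1+T^{O(\ve)}\int_{\mathbb R}\ \sum_{d\ge1}\frac1{d^{1+4\ve}}\Big|\sum_{n\le T^{2+\ve}/d^2}\frac{\lambda_g(n)\lambda_f(n)}{n^{s+\ve+it}}\Big|e^{-|t|}\dd t .
\]
The same bound holds for $L(s,f)$, with $d=1$ and without $\lambda_g(n)$. Now \eqref{mean} follows from the Cauchy--Schwarz inequality and \eqref{sieve}. Hence
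\[
E_{\max}\ll R\cdot T^{\frac34}\cdot T^{2+O(\ve)}=T^{\frac{11}4+O(\ve)}R .
\]
Since $\ve$ is arbitrary, this proves Proposition~\ref{prop}, and with it Theorem~\ref{thm}. \qed

\begin{thebibliography}{MRY}

\bibitem[Ap]{Ap} T. M. Apostol, \emph{Introduction to analytic number theory}, Springer, 1976.

\bibitem[Ba]{Ba} O. Babelon, \emph{Equations in dual variables for Whittaker functions}, Lett. Math. Phys. \textbf{65} (2003), 229--240.

\bibitem[Bl]{Bl} V. Blomer, \emph{Applications of the Kuznetsov formula on $GL(3)$}, Invent. Math. \textbf{194} (2013), 673--729.

\bibitem[BB]{BB} V. Blomer and J. Buttcane, \emph{On the subconvexity problem for $L$-functions on $GL(3)$}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 1441--1500; arXiv:1504.02667.

\bibitem[Bu]{Bt} J. Buttcane, \emph{The spectral Kuznetsov formula on $SL(3)$}, Trans. Amer. Math. Soc. \textbf{368} (2016), 6683--6714.

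\bibitem[DI]{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. \textbf{70} (1982), 219--288.

\bibitem[vDE]{vDE} J. F. van Diejen and E. Emsiz, \emph{Difference equation for the Heckman--Opdam hypergeometric function and its confluent Whittaker limit}, Adv. Math. \textbf{285} (2015), 1225--1240.

\bibitem[Go]{Go} D. Goldfeld, \emph{Automorphic forms and $L$-functions for the group $GL(n,\mathbb R)$}, Cambridge University Press, 2006.

\bibitem[HLX]{HLX} B. Huang, S. Liu and Z. Xu, \emph{Mollification and non-vanishing of automorphic $L$-functions on $GL(3)$}, Israel J. Math. \textbf{227} (2018), 597--622; arXiv:1704.00314.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, American Mathematical Society, 2004.

\bibitem[Ju]{Ju} M. Jutila, \emph{Lectures on a method in the theory of exponential sums}, Tata Institute of Fundamental Research, 1987.

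\bibitem[Kh]{Kh} R. Khan, \emph{Simultaneous non-vanishing of $GL(3)\times GL(2)$ and $GL(2)$ $L$-functions}, Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012), 535--553.

\bibitem[Li]{Li} X. Li, \emph{The central value of the Rankin--Selberg $L$-functions}, Geom. Funct. Anal. \textbf{18} (2009), 1660--1695.

\bibitem[MM]{MM} G. Maiti and K. Mallesham, \emph{Simultaneous non-vanishing of central values of $GL(2)\times GL(3)$ and $GL(3)$ $L$-functions}, J. Number Theory \textbf{255} (2024), 62--84. Our references are to arXiv:2108.03985.

\bibitem[MRY]{MRY} P. Michel, D. Ramakrishnan and L. Yang, \emph{Relative trace formula and simultaneous nonvanishing for $GL_3\times GL_2$ and $GL_3\times GL_1$ $L$-functions}, arXiv:2411.12609.

\bibitem[Pa]{Pan} J. Pan, \emph{Simultaneous non-vanishing of central values of $GL(2)\times GL(3)$ and $GL(3)\times GL(3)$ $L$-functions}, arXiv:2510.15704.

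\bibitem[Pi]{Pi} Q. Pi, \emph{Central values of $GL(2)\times GL(3)$ Rankin--Selberg $L$-functions with applications}, arXiv:1805.02071.

\bibitem[RR]{RR} D. Ramakrishnan and J. Rogawski, \emph{Average values of modular $L$-series via the relative trace formula}, Pure Appl. Math. Q. \textbf{1} (2005), 701--735.

\end{thebibliography}

\end{document}
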